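\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ul}{U_\ell}
\newcommand{\Vl}{V_\ell}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\CT}{CT}
\allowdisplaybreaks

\title[Congruences for two partition quadruple functions]{All Ramanujan congruences modulo prime powers for two partition quadruple functions}
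\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partitions, congruences, mock modular forms, periods of modular forms}
\subjclass[2020]{Primary 11P83; Secondary 11F33, 11F37}

\begin{document}

\begin{abstract}
Jennings-Shaffer proved ten Ramanujan-type congruences, modulo $3$, $5$, $7$, and $13$, for two functions $u(n)$ and $v(n)$ that count partition quadruples. We show that these functions have exactly fifteen Ramanujan-type congruences modulo prime powers, including the three that he conjectured. For every prime $\ell$ we also determine all congruences modulo $\ell$ on progressions whose modulus is a power of $\ell$. These exist precisely when $3\le\ell\le19$.
\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as a sum of positive integers without regard to order, and a partition quadruple of $n$ is a list $(\pi_1,\pi_2,\pi_3,\pi_4)$ of partitions of total size $n$. Let $u(n)$ count the partition quadruples of $n$ in which the smallest of all the parts occurs in $\pi_1$, and no part of $\pi_4$ exceeds twice this smallest part. Let $v(n)$ count those among them in which the smallest part occurs at least twice in $\pi_1$. With $(z;q)_n=\prod_{0\le j<n}(1-zq^j)$, the generating functions are
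\begin{align*}
U(q)&=\sum_{n\ge1}\frac{q^n}{(q^n;q)_\infty^3(q^n;q)_{n+1}}=q+5q^2+15q^3+44q^4+105q^5+\cdots,\\
V(q)&=\sum_{n\ge1}\frac{q^{2n}}{(q^n;q)_\infty^3(q^n;q)_{n+1}}=q^2+4q^3+15q^4+39q^5+\cdots.
\end{align*}

Jennings-Shaffer introduced these functions in \cite{JS1}, where he proved ten congruences modulo $3$, $5$, $7$, and $13$ and conjectured three more modulo $9$ and $27$. In \cite{JS2} he explained those modulo $3$, $5$, and $7$ by a rank. Our main result completes his list for all primes and all prime powers.

\begin{theorem}\label{TheoremCongruences}
Let $M>1$ be a prime power and $0\le t<M$. Then $u(Mn+t)\equiv0\pmod M$ for all $n\ge0$ if and only if $Mn+t$ is one of
\[
3n,\quad 9n,\quad 5n,\quad 5n+3,\quad 7n,\quad 7n+5,\quad 13n,
\]
and $v(Mn+t)\equiv0\pmod M$ for all $n\ge0$ if and only if $Mn+t$ is one of
\[
3n+1,\quad 9n+1,\quad 27n+1,\quad 81n+1,\quad 243n+1,\quad 5n+1,\quad 5n+4,\quad 13n+10.
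\]
\end{theorem}

The ten congruences with $M$ prime are \cite[Theorem 1.1]{JS1}, and those with $M=9$ and $27$ are the conjectures of \cite[Section 4]{JS1}. To prove Theorem \ref{TheoremCongruences} we first find the congruences modulo $\ell$ on all progressions whose modulus is a power of $\ell$. Here the primes $11$, $17$, and $19$ also appear.

\begin{theorem}\label{TheoremMain}
Let $\ell$ be prime, $k\ge1$, and $0\le t<\ell^k$. Then $u(\ell^kn+t)\equiv0\pmod\ell$ for all $n\ge0$ if and only if every number $\ell^kn+t$ lies in a progression listed below for $\ell$ and $u$. The same holds for $v$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\ell&u&v\\\hline
3&3n,\ \ 9^mn+\frac{13\cdot3^{2m-1}+1}{8}\ \ (m\ge1)&3n+1,\ \ 9^mn+\frac{13\cdot3^{2m-1}+1}{8}\ \ (m\ge1)\\
5&5n,\ \ 5n+3,\ \ 25n+2&5n+1,\ \ 5n+4,\ \ 25n+17\\
7&7n,\ \ 7n+5,\ \ 49n+36&49n+1\\
11&121n+7&121n+84\\
13&13n,\ \ 169n+122&13n+10,\ \ 169n+5\\
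17&289n+15&289n+202\\
19&361n+259&361n+12
\end{array}
\]
In particular there is no such congruence when $\ell=2$ or $\ell\ge23$.
\end{theorem}

Ramanujan-type congruences with prime modulus were classified for the partition function by Ahlgren and Boylan \cite{AB}, following Kiming and Olsson \cite{KO}, and for the smallest parts function by Rolen \cite{Rolen}. Wang \cite{Wang} has general finiteness theorems for modular and mock modular forms of weights $1/2$ and $3/2$. These do not apply to $U(q)$ and $V(q)$, which mix the weights $1/2$ and $5/2$. It was suggested in \cite{JS1} that $U(q)$ and $V(q)$ are quasimock modular, and we will see that the mock modular form involved is the one from Mathieu moonshine.

In Section 2 we establish this and collect the identities and congruences that we need. In Section 3 we prove Theorem \ref{TheoremMain} and deduce Theorem \ref{TheoremCongruences}. Filtration arguments in the style of \cite{AB,KO} leave one progression modulo $\ell^2$ for each function. We exclude it for $\ell\ge23$ by showing that a congruence there forces inconsistent linear relations among Fermat quotients. Section 4 contains some remarks.

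\section{Preliminary Identities}

Let $q=e^{2\pi i\tau}$, $\eta=q^{1/24}(q;q)_\infty$, $D=q\frac{d}{dq}$, $\vt=8D$, and $\chi=\leg{-4}{\cdot}$. For even $k$ let $G_k=-\frac{B_k}{2k}+\sum\sigma_{k-1}(n)q^n$, and let $E_k$ be the multiple of $G_k$ with constant term $1$. We write $\sigma=\sigma_1$ and set
\begin{gather*}
F_k=\sum_{\substack{t>s>0\\ t-s\text{ odd}}}(-1)^ts^{k-1}q^{st/2},\\
P=\eta^{-3},\qquad E=E_4P,\qquad H=(24F_2-E_2)P,\qquad Y=F_2P,\qquad W=(DG_2)P.
\end{gather*}
The coefficients of $q^{N/8}$ in the last five series are denoted by $p_3(N)$, $e(N)$, $h(N)$, $y(N)$, and $w(N)$. From $\vt P=-E_2P$ and $12DE_2=E_2^2-E_4$ we get
\begin{equation}\label{EqYW}
24Y=H-\vt P,\qquad 96W=E-\vt^2P.
\end{equation}
We have $H=q^{-1/8}(-1+45q+231q^2+770q^3+2277q^4+\cdots)$, $p_3(7)=3$, $e(7)=243$, and
\begin{equation}\label{EqValues}
\begin{array}{c|cccccccc}
N&7&15&23&31&39&55&95&119\\\hline
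y(N)&1&4&11&29&66&302&6986&34822\\
w(N)&1&9&39&140&405&2639&106743&669240
\end{array}
\end{equation}

\begin{lemma}\label{LemmaFormula}
Put $c_\pm(N)=\frac{N\pm1}{2}y(N)-3w(N)$. Then $u(n)=c_+(8n-1)$ and $v(n)=c_-(8n-1)$.
\end{lemma}
\begin{proof}
By \cite[Section 2]{JS1}, $U(q)$ and $V(q)$ are given by the two signs in
\[
\frac{-1}{2(q;q)_\infty^3}\sum_{s\ne0}\frac{(-1)^sq^{s(s+1)/2}s(s\pm1)}{(1-q^s)^2}.
\]
Pairing $s$ with $-s$ and expanding gives $(q;q)^3_\infty(U-V)=F_2$ and $(q;q)^3_\infty(U+V)=2DF_2-F_4$. The case $\nu=1$ of \cite[(7.18)]{DMZ} is $2HD\eta^3-6\eta^3DH=24F_4-E_4$, which is equivalent to $F_4=E_2F_2-6DF_2+6DG_2$. Hence $q^{-1/8}(U-V)=Y$ and $q^{-1/8}(U+V)=\vt Y-6W$.
\end{proof}

Put $R_r=\chi(r)\operatorname{erfc}\big(r\sqrt{\pi\operatorname{Im}\tau/2}\big)q^{-r^2/8}$ and $\widehat H=H+12\sum_{r>0}R_r$. Then $\eta^3\widehat H$ transforms with weight $2$ on $\mathrm{SL}_2(\Z)$; see \cite[Section 7]{DMZ} and \cite[Section 3]{CD}. For $k\in\frac12+\Z$, let $M_k^!$ be the set of forms $\eta^{3r}f$ with $r$ odd and $f$ weakly holomorphic of weight $k-3r/2$ on $\mathrm{SL}_2(\Z)$. We only add forms with the same $r$ modulo $8$. For an odd prime $p$ we normalize the Hecke operator in weight $k=\nu+\frac12$ as
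\[
T_p\sum c(N)q^{N/8}=\chi(p)\sum\left(c(p^2N)+\leg{(-1)^\nu N}{p}p^{\nu-1}c(N)+p^{2\nu-1}c(N/p^2)\right)q^{N/8}.
\]
It preserves $M_k^!$ (see \cite{Yang}). It multiplies $\sum R_r$ by $1+1/p$, so
\begin{equation}\label{EqHecke}
pT_pH-(p+1)H\in M^!_{1/2}.
\end{equation}

We now fix a prime $\ell$. For $f=\sum c(N)q^{N/8}$ we set
\[
f|\Ul=\sum c(\ell N)q^{N/8},\qquad f|\Vl=\sum c(N)q^{\ell N/8},\qquad \ve f=\sum\leg{-N}{\ell}c(N)q^{N/8}.
\]
For odd $\ell$, the case $p=\ell$ of (\ref{EqHecke}) is
\begin{equation}\label{EqJ}
J:=\chi(\ell)\ell H|\Ul^2+(\ve-1-\ell)H+\chi(\ell)H|\Vl^2\in M^!_{1/2}.
\end{equation}

An \emph{index} is a positive integer congruent to $7$ modulo $8$. A statement holds \emph{near} an index $\beta$ if, for some power $L$ of $\ell$, it holds for all indices $N\equiv\beta\pmod L$. The \emph{class} of $\beta$ is $\beta\Z_\ell^{\times2}$, and $\beta$ is \emph{split} if $-\beta$ is a square in $\Z_\ell$.

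Given $L$, let $f_\beta$ be the part of $f$ with $N\equiv\beta\pmod L$. It is a linear combination of the translates $f(\tau+8j/L)$. We use the standard fact that if $\eta^3f$ is modular on $\mathrm{SL}_2(\Z)$, then $\eta^3f_\beta$ is modular on $\Gamma_1(L')$ for a power $L'$ of $\ell$. If $\ell$ is odd and we sum over the residues $\beta$ in a class, the result is modular on $\Gamma_0(L^2)$.

The next lemma deals with split indices. The idea of comparing a sum over small divisors with a theorem of Serre is due to Beckwith, Raum, and Richter \cite{BRR}.

\begin{lemma}\label{LemmaSplit}
Let $\beta$ be split and prime to $\ell$, and let $f\in\mathbb Q[E_2,E_4,E_6]$. Then it is not the case that the coefficients of $Y-fP$ lie in $\ell\Z_\ell$ near $\beta$.
\end{lemma}
\begin{proof}
Suppose $(Y-fP)_\beta\equiv0\pmod\ell$, where we may take $L\ge8$. For real $z$ put
\[
\widehat F(z)=\sum_{\substack{t>s>0\\ t-s\text{ odd}}}(-1)^ts\cos(\pi(t-s)z)q^{st/2}+\frac{\eta^3}{2}\sum_{r>0}\cos(\pi rz)R_r.
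\]
For $z\in\Z$ this is $\pm(\eta^3\widehat H+E_2)/24$. For $z\notin\Z$ it is $-\frac1{4\pi i}$ times the derivative at $z'=0$ of Zwegers' completion of
\[
e^{\pi iz}\sum_{n\in\Z}\frac{(-1)^nq^{n(n+1)/2}e^{2\pi inz'}}{1-e^{2\pi iz}q^n}.
\]
By \cite[Theorem 1.11]{Zwegers}, for $z\in\frac2L\Z$ this completion transforms in $(z',\tau)$ as a Jacobi form of weight $1$ and index $0$ on $\Gamma_1(L^2)$, so $\widehat F(z)$ has weight $2$ on that group. The indicator function of $r^2\equiv-\beta\pmod L$ is a linear combination of the functions $\cos(2\pi jr/L)$. Let $\Lambda$ be the part of the sum $F_2$ with $(t-s)^2\equiv-\beta\pmod L$. It follows that $\Lambda-\eta^3H_\beta/24$ is a rational multiple of $E_2$ plus a weakly holomorphic form. Now $24Y=H+E_2P$, and $E_2$ is an $\ell$-adic limit of modular forms of level one \cite{Serre1}. So $\Lambda$ is congruent modulo $\ell$ to a finite sum of weakly holomorphic forms $g_i$ of integral weight on some $\Gamma_1(L')$, with rational coefficients.

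We remove the poles as in \cite{Treneer}. For large $m$, the form $g_i|\Ul^m$ is holomorphic at the cusps that are $\Gamma_0(L')$-equivalent to $\infty$. Multiplying by $(\eta^{L'}(\tau)/\eta(L'\tau))^{24\ell^{m'}}$ with $m'$ large removes the other poles and changes nothing modulo $\ell$. By \cite[6.4]{Serre2}, there are infinitely many primes $p$ for which $T_p$ annihilates, modulo a given power of $\ell$, a given finite set of holomorphic forms of positive integral weight. For such $p$, the coefficient of $q^{\ell^mpn}$ in $\Lambda$ is divisible by $\ell$ whenever $p\nmid n$.

Let $s_0$ be the least positive solution of $s^2\equiv-\beta\pmod L$. Take $n=s_0$ if $s_0$ is odd and $n=s_0/2$ otherwise, and take $\ell^m\ge L$ and $p>2\ell^mn$. A term of $\Lambda$ with $st=2\ell^mpn$ and $\ell\nmid s$ has $s\mid2n$ and $s^2\equiv-\beta\pmod L$, so $s=s_0$. The coefficient is therefore $\pm s_0\not\equiv0\pmod\ell$, a contradiction.
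\end{proof}

\begin{lemma}\label{LemmaClass}
Let $A,B\in\Z_\ell$, and suppose $Ay(N)\equiv Bw(N)\pmod{\ell^k}$ near $\beta$. If $A=0$ or $\beta$ is not split, then $A\frac N\beta y(N)\equiv Bw(N)\pmod{\ell^k}$ for every index $N$ in the class of $\beta$.
\end{lemma}
\begin{proof}
We use Katz's ring $\mathbf V$ of generalized $\ell$-adic modular functions \cite[Chapter V]{Katz1}, with $\ell$ inverted. It is closed under $D$ and under uniform limits of $q$-expansions. It carries an action $[d]$ of $\Z_\ell^\times$ that preserves congruences of $q$-expansions and satisfies $[d]D=d^2D[d]$. It contains $E_2$ and the weakly holomorphic forms on $\Gamma_0(\ell^r)$ with rational coefficients, and $[d]$ multiplies such a form of weight $j$ by $d^j$.

Define $[d](fP)=([d]f)P$ for $f\in\mathbf V$. Then $[d]\vt=d^2\vt[d]$. A continuous function $\phi$ on $\Z_\ell$ is a uniform limit of polynomials, so the operator $\phi(\vt)$, which multiplies the coefficient of $q^{N/8}$ by $\phi(N)$, acts on $\mathbf VP$ and satisfies $[d]\phi(\vt)=\phi(d^2\vt)[d]$.

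We have $[d]W=d^4W$. If $\beta$ is not split, let $H'$ be the part of $H$ supported on the class of $\beta$. Then $\eta^3H'$ is weakly holomorphic of weight $2$ on some $\Gamma_0(\ell^r)$. So $Y'=(H'-\vt P)/24$ agrees with $Y$ on this class, and $[d]Y'=d^2Y'$. Let $\phi$ be the indicator function of a small neighborhood of $\beta$. Applying $[d]$ to $\phi(\vt)(AY'-BW)\equiv0$ gives $\phi(d^2N)(Ay(N)-d^2Bw(N))\equiv0\pmod{\ell^k}$. We take $d^2=\beta/N$.
\end{proof}

\begin{lemma}\label{LemmaThree}
For every index $N$,
\begin{align}
\label{EqThree1}y(9N)&\equiv-y(N)\pmod3,\\
\label{EqThree2}y(9N)&\equiv-y(N)\pmod9&&\text{if }3\mid N,\\
\label{EqThree3}y(N)&\equiv0\pmod3&&\text{if }N\equiv3\pmod9,\\
\label{EqThree4}Ny(N)&\equiv7w(N)\pmod{81}&&\text{if }N\equiv1\pmod3.
\end{align}
\end{lemma}
\begin{proof}
Here $\ell=3$. We use the cubic theta functions $\ta=\sum q^{m^2+mn+n^2}$, $\tb=\eta^3(\tau)/\eta(3\tau)$, and $\tc=3\eta^3(3\tau)/\eta(\tau)$, and the classical identities (see \cite{Cooper})
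\begin{gather*}
\ta^3=\tb^3+\tc^3,\qquad\ta(\tau/3)=\ta+2\tc,\qquad\tb(\tau/3)=\ta-\tc,\qquad E_4=9\ta^4-8\ta\tb^3,\\
2\ta^2=3E_2(3\tau)-E_2,\qquad12D\ta=\ta E_2-\ta^3+4\tc^3,\qquad\tb^3=1-9\sum_{n\ge1}\sum_{d\mid n}\leg d3d^2q^n.
\end{gather*}
In particular $\ta^2\equiv E_2\pmod9$, $\tb^3\equiv1\pmod9$, $\tb^9\equiv1\pmod{27}$, and
\begin{equation}\label{EqDissection}
P(\tau/3)=\frac{\ta^2+\ta\tc+\tc^2}{\tb^3\eta}.
\end{equation}
In such a dissection $\tc^i$ contributes to the $N\equiv8i-1\pmod3$. So when $3\mid N$, we have $9\mid p_3(N)$, and the coefficient of $q^{N/8}$ in $\ta^2P$ is divisible by $81$.

Since there are no holomorphic forms of weight $2$ and level one, (\ref{EqJ}) gives $J=E_{14}/\eta^{27}$. Using $E_{14}=1-24\sum\sigma_{13}(n)q^n$ we find
\[
\eta^3\cdot(J|U_3^2)=\left(E_{14}\tb^{-9}\tb(3\tau)^{-3}\right)|U_3^2\equiv(E_{14}+1-\tb^3)|U_3\equiv\ta^2\pmod{27}.
\]
With $Z=H|U_3^2+H$, equation (\ref{EqJ}) also gives $Z+3Z|U_3^2=-J|U_3^2$. Iterating this, we obtain
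\[
H|U_3^2+H\equiv-\ta^2P\pmod{27}.
\]
With (\ref{EqYW}) this proves (\ref{EqThree1}) and (\ref{EqThree2}). It also gives $J|U_3\equiv-H|U_3-H|V_3\pmod9$, whereas
\[
J|U_3=\eta^{-9}\cdot\left(E_{14}\tb^{-9}\right)|U_3\equiv E_2\,\eta(3\tau)^{-3}\pmod9.
\]
Since $3\mid\sigma(3n+2)$, we get $9\mid h(N)$ for $N\equiv3\pmod9$, which is (\ref{EqThree3}).

For $f=\sum c(N)q^{N/8}$ write $[f]=\sum_{N\equiv1\,(3)}c(N)q^{N/24}$, and put $\phi=\tc/(\tb^3\eta)=3\eta^6(3\tau)/\eta^{11}(\tau)$. We claim that
\begin{align*}
[P]&=\ta\phi,&[\vt P]&=(10\ta^3+8\tc^3-3\ta E_2)\phi,\\
[E]&=81\ta^2(\ta^3+8\tc^3)\phi,&[H]&=(15\tb^3+27\tc^3)\phi.
\end{align*}
The formulas for $[P]$ and $[E]$ follow from (\ref{EqDissection}), and $[\vt P]=24D[P]$. The last formula says that
\[
\eta^3(\tau)[H](3\tau)=45\frac{\eta^3(\tau)\eta^3(9\tau)}{\eta^2(3\tau)}+2187\frac{\eta^3(\tau)\eta^{15}(9\tau)}{\eta^{14}(3\tau)}.
\]
Both sides are weakly holomorphic of weight $2$ on $\Gamma_0(9)$. Their only poles are at most simple, at the cusps $\pm\frac13$. For the left side this holds because $\eta^3\widehat H$ is bounded at $\infty$ and the functions $\eta^3(\tau)/\eta^3(\tau+8j/3)$ grow no faster than this. By the values of $h(7)$ and $h(31)$ the difference is $O(q^7)$, so it vanishes by the valence formula.

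Thus $[E]$ and $4[H]+3[\vt P]=9(10\ta^3+8\tc^3-\ta E_2)\phi$ are divisible by $243$. Since $96(Ny-7w)=N(4h+3Np_3)-7e$, this proves (\ref{EqThree4}).
\end{proof}

Now let $\ell\ge5$. Let $\M_k$ be the set of reductions modulo $\ell$ of the $\ell$-integral forms in $M_k^!$, so that $\M_k\subset\M_{k+\ell-1}$. The filtration $\fil f$ is the least $k$ with $f\in\M_k$, and all weights of a nonzero $f$ are congruent modulo $\ell-1$. For $f\in\M_k$ we have the following rules.
\begin{itemize}
\item[(F1)] $\fil(f|\Vl)=\ell\fil f$.
\item[(F2)] $\fil\vt f\le\fil f+\ell+1$, with equality if $\fil f\not\equiv0\pmod\ell$.
\item[(F3)] $f|\Ul\in\M_{k'}$ for some $k'\equiv\ell k\pmod{\ell-1}$ with $k'\le\ell+(k-1)/\ell$.
\item[(F4)] If $m\ge1$ and $m\equiv1-k\pmod\ell$, then $\vt^mf\in\M_{k+2m}$.
\end{itemize}
The first three are standard in integral weight and level prime to $\ell$ \cite{Serre1,Katz2}, and they pass to $\M_k$ on multiplying by powers of $\eta^{3\ell^2}$. Rule (F4) holds because $D^mf$ is a polynomial in $E_2$ with modular coefficients in which every term involving $E_2$ has the factor $k+m-1$ \cite[Section 5]{Zagier123}. By (F3), $\Ul$ gives maps
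\begin{equation}\label{EqUMaps}
\M_{\ell-1/2}\rightleftarrows\M_{\ell/2},\qquad\M_{5/2}\rightleftarrows\M_{\ell/2+2}.
\end{equation}
We also note that $\ve=(-\vt)^{(\ell-1)/2}$ and $E_2=E_{\ell+1}$ modulo $\ell$.

\begin{lemma}\label{LemmaModL}
Let $\ell\ge5$ and $K=H|\Ul-\chi(\ell)H|\Vl$. The following hold modulo $\ell$.
\begin{itemize}
\item[(i)] Let $f\in q^{-1/8}\mathbb F_\ell[[q]]$. If $f\in\M_{1/2}$ then $f=0$, and if $f\in\M_{5/2}$ then $f$ is a multiple of $E$.
\item[(ii)] $K\in\M_{\ell/2}$, $K-\chi(\ell)J|\Vl\in\M_{1-\ell/2}$, and $E|\Ul^2=0$.
\item[(iii)] If $f\in\M_{\ell/2}\cap q^{-\ell/8}\mathbb F_\ell[[q]]$ and $\vt f=0$, then $f=0$.
\item[(iv)] If $f\in\M_{\ell/2+2}$ has only positive exponents and $\ve f=\pm f$, then $f=0$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), $\eta^3f$ is a holomorphic form of level one and weight $2$ or $4$.

For (ii), equation (\ref{EqJ}) gives $K=-J|\Ul$ and $\ell T_\ell J=-J-(K-\chi(\ell)J|\Vl)|\Vl$, and we apply (\ref{EqUMaps}) and (F1). Also $E|\Ul^2$ lies in $\M_{5/2}$ and has no pole, so it vanishes by (i).

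In (iii) we have $f=f|\Ul|\Vl$, so $f|\Ul\in\M_{1/2}$ by (F1), and (i) applies.

In (iv), a nonzero $f$ has filtration $\ell/2+2\equiv2\pmod\ell$, since there are no cusp forms of weight below $3/2$. Then (F2) gives $\fil\vt^{(\ell-1)/2}f>\fil f$, which is impossible.
\end{proof}

Our last lemma concerns forms on $\Gamma_0(2)$, and for it we assume $\ell\ge23$. We write $a_n(f)$ for the coefficient of $q^n$ in $f$, and $f^\flat(\tau)=f(2\tau)$, so that $Df^\flat$ means $D(f^\flat)$. We put
\[
\kappa=\ell+1,\qquad g=G_{\ell-1},\qquad\cE=D(G_2-2G_2^\flat),\qquad\lambda(d)=\frac{d^{\ell-1}-1}{\ell},\qquad\varrho=\leg2\ell2^{(\ell-1)/2}.
\]
Then $\varrho\equiv1+\frac\ell2\lambda(2)\pmod{\ell^2}$, and the constant term $\gamma$ of $g$ satisfies $\ell\gamma\equiv-\frac12\pmod\ell$. The following are modular forms of weight $\ell+3$ on $\Gamma_0(2)$:
\begin{align*}
\cP_0&=G_2G_\kappa^\flat+\tfrac1{2\kappa}DG_\kappa^\flat,&
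\cP_2&=2G_2Dg^\flat-(\ell-1)g^\flat DG_2+\tfrac1{2\ell}D^2g^\flat,\\
\cP_\kappa&=2G_2^\flat G_\kappa+\tfrac1{2\kappa}DG_\kappa,&
\cP_{\kappa-2}&=(\ell-1)gDG_2^\flat-2G_2^\flat Dg-\tfrac1{4\ell}D^2g,
\end{align*}
and $\cP_k=kG_kDG_{\kappa-k}^\flat-(\kappa-k)G_{\kappa-k}^\flat DG_k$ for even $k$ with $4\le k\le\kappa-4$.

Let $\cS$ be the lattice of cusp forms of weight $\ell+3$ on $\Gamma_0(2)$ with coefficients in $\Z_{(\ell)}$ and Fricke eigenvalue $-\leg2\ell$. Let $\cL\subset\cS$ consist of the forms congruent modulo $\ell$ to a multiple of $\cE$. Let $\Pi$ be the projection onto the span of $\cS$ along the other Fricke eigenspace and the Eisenstein series. We set
\begin{equation}\label{EqF}
\begin{split}
\cF_2&=2\Pi\cP_2=\cP_2+2\varrho^{-1}\cP_{\kappa-2},\\
\cF_0&=-2\Pi\cP_\kappa=2\varrho\cP_0-\cP_\kappa+C_0(G_{\ell+3}-4\varrho G_{\ell+3}^\flat).
\end{split}
\end{equation}
The constant term of $\cF_0$ vanishes, so the Kummer congruences give $C_0\equiv\frac5{36}\ell\lambda(2)\pmod{\ell^2}$. Hence
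\begin{equation}\label{EqFEis}
\cF_0\equiv-\tfrac12\cE,\qquad\ell\cF_2\equiv-\cE\pmod\ell.
\end{equation}

\begin{lemma}\label{LemmaPeriods}
There is a polynomial $\fu$ over $\Z_{(\ell)}$ in the $T_p$ with $p\nmid2\ell$ that acts on $\cS$ as $T_\ell/\ell$. Moreover $\fu\cF_2-\cF_0/\ell\in\cL$.
\end{lemma}
\begin{proof}
For $f\in\cS$, rule (F3) shows that $T_\ell f$ is modulo $\ell$ a cusp form of weight $4$ on $\Gamma_0(2)$, hence zero. So $T_\ell/\ell$ acts on $\cS$. If $a_n(f)\equiv0$ for all $n$ prime to $2\ell$, then $f$ is modulo $\ell$ a series in $q^2$. By \cite[Lemma II.5.9]{Mazur} it is $f_1^\flat$ with $f_1$ of level one. The Fricke involution then shows that $f_1$ is proportional to $f_1^\flat$, so $f\equiv0$. Thus the $a_n$ with $n$ prime to $2\ell$ generate the dual lattice of $\cS$. We write $a_1\circ T_\ell/\ell=\sum c_na_n$ and take $\fu=\sum c_nT_n$. This agrees with $T_\ell/\ell$ because the Hecke operators commute. As $\cE$ is an eigenvector of $\fu$ modulo $\ell$, we have $T_\ell\cL\subset\ell\cL$.

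Choie, Park, and Zagier \cite[Theorem 1]{CPZ} consider the Kronecker function
\[
\mathbf F_\tau(z,z')=\frac1z+\frac1{z'}-2\sum_{\substack{r,s\ge0\\ r+s\text{ odd}}}D^{\min(r,s)}G_{|r-s|+1}(\tau)\frac{z^rz'^s}{r!\,s!}.
\]
They express the coefficient of $T^\kappa$ in $\mathbf F_\tau(XT,X'T)\mathbf F_{2\tau}(T,-2XX'T)$ as a sum over a basis of eigenforms $f$ for the Hecke operators and the Fricke involution. The term for a cusp form $f$ is a constant times
\[
\left(r_f^{\rm ev}(X)r_f^{\rm od}(X')+r_f^{\rm od}(X)r_f^{\rm ev}(X')\right)f,\qquad r_f(X)=\int_0^{i\infty}f(z)(X-z)^\kappa dz,
\]
where the superscripts denote even and odd parts. We take the coefficient of the first power of $X'$, multiply by $\kappa!/4$, and apply $\Pi$. This gives constants $c_f$, for the $f$ in the span of $\cS$, such that
\[
\mathbf m_0(X):=\sum_fc_fr_f^{\rm ev}(X)f=\kappa\Pi\cP_0-\sum_{\substack{2\le k\le\kappa-2\\ k\text{ even}}}\binom\kappa k\Pi\cP_k\,X^k-\kappa\Pi\cP_\kappa\,X^\kappa.
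\]
Each binomial coefficient here is divisible by $\ell$. For $4\le k\le\kappa-4$ the form $\Pi\cP_k$ lies in $\cS$, and the other four are unit multiples of $\cF_0$ or $\cF_2$. So $\mathbf m_0\in\cL[X]$ by (\ref{EqFEis}).

We now use modular symbols, following Manin \cite{Manin}. For $\alpha\in\mathbb Q$ put
\[
\mathbf m_\alpha(X)=\frac12\sum_fc_f\left(\int_\alpha^{i\infty}f(z)(X-z)^\kappa dz+\int_{-\alpha}^{i\infty}f(z)(X+z)^\kappa dz\right)f.
\]
Then $\mathbf m_{\alpha+1}(X)=\mathbf m_\alpha(X-1)$ and $\mathbf m_{-1/(2\alpha)}(X)=\mathbf m_0(X)\pm2^{\kappa/2}X^\kappa\mathbf m_\alpha(-1/(2X))$. Every rational number is reached from $0$ by the maps $\alpha\mapsto\alpha\pm1$ and $\alpha\mapsto-1/(2\alpha)$, so every $\mathbf m_\alpha$ lies in $\cL[X]$. Write $\mathbf m_{j/\ell}=b_jX^\kappa+b_j'X^\ell+\cdots$. By the definition of $T_\ell$,
\begin{align*}
T_\ell\mathbf m_0(X)&=\mathbf m_0(\ell X)+\sum_{|j|<\ell/2}\ell^\kappa\mathbf m_{j/\ell}\left(\frac{X+j}\ell\right)\\
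&\equiv\mathbf m_0(0)+\sum_{|j|<\ell/2}\left(b_j(X+j)^\kappa+\ell b_j'(X+j)^\ell\right)\pmod{\ell^2\cL[X]}.
\end{align*}
The coefficient of $X^\kappa$ gives $\sum b_j\equiv T_\ell b_0\equiv0\pmod{\ell\cL}$. The coefficient of $X^2$, divided by $\binom\kappa2$, then gives $T_\ell\Pi\cP_2\equiv-\sum_{j\ne0}b_j\equiv b_0\pmod{\ell\cL}$. Since $b_0=\kappa\cF_0/2$, we have $T_\ell\cF_2\equiv\cF_0\pmod{\ell\cL}$.
\end{proof}

\section{Proofs of Theorems \ref{TheoremMain} and \ref{TheoremCongruences}}

By Lemma \ref{LemmaFormula}, Theorem \ref{TheoremMain} amounts to finding the indices $\beta$ such that
\begin{equation}\label{EqNear}
c_\pm(N)\equiv0\pmod\ell\quad\text{near }\beta.
\end{equation}
Near $\beta$ we may replace the factor $\frac{N\pm1}2$ in $c_\pm(N)$ by the constant $\frac{\beta\pm1}2$.

\begin{proof}[Proof of Theorem \ref{TheoremMain} for $\ell=2$ and $3$]
Let $\ell=2$, so that every index is split. We have $c_-\equiv y+w$, which Lemma \ref{LemmaSplit} excludes. We have $c_+\equiv w$, which Lemma \ref{LemmaClass} excludes because $w(7)=1$.

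Let $\ell=3$. Then (\ref{EqNear}) holds if and only if $\beta\equiv\mp1\pmod3$ or $y\equiv0\pmod3$ near $\beta$. By (\ref{EqThree1}) it suffices to study the second condition when $9\nmid\beta$. It fails for $\beta\equiv2\pmod3$ by Lemma \ref{LemmaSplit}. It fails for $\beta\equiv1\pmod3$ and for $\beta\equiv6\pmod9$ by Lemma \ref{LemmaClass}, since $y(7)=1$ and $y(15)=4$. It holds for $\beta\equiv3\pmod9$ by (\ref{EqThree3}). So it holds exactly when $\beta\equiv3^{2m-1}\pmod{9^m}$ for some $m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMain} for $\ell\ge5$]
We assume (\ref{EqNear}), write $\beta=\ell^j\beta'$ with $\ell\nmid\beta'$, and work modulo $\ell$.

First let $j=0$. Put $\delta=\leg{-\beta}\ell$ and $x=2(\beta\pm1)/\beta$. If $\delta=1$, then $x=0$ by Lemma \ref{LemmaSplit}. For either value of $\delta$, Lemma \ref{LemmaClass} and (\ref{EqYW}) give
\[
(1+\delta\ve)\vt\left(x\vt H+(3-x)\vt^2P-3E\right)=0.
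\]
Let $E^*=-(-\vt)^{(\ell-3)/2}E$. Then $\vt E^*=\ve E$, and $E^*\in\M_{\ell-1/2}$ by (F4). Since $\vt J=(\ve-1)\vt H$, the equation becomes
\[
\vt^2Z=3\vt E-\delta(3-x)\ve\vt^3P,\qquad Z=(3-x)\vt P-3\delta E^*-xJ\in\M_{\ell-1/2}.
\]
The right side of the first equation lies in $\M_{\ell+7/2}$ by (F2) and (F4). If $\fil Z=\ell-\frac12$, the left side has filtration $3\ell+\frac32$. So $Z\in\M_{1/2}$, and Lemma \ref{LemmaModL}(i) gives $(3-x)\vt P=3\delta E^*$. The coefficient of $q^{-1/8}$ gives $x=3-3\delta$. The coefficient of $q^{7/8}$ gives $\ell=7$ or $147\equiv\pm243\pmod\ell$. Hence $\ell\in\{5,7,13\}$.

For $\delta=1$ we have $\beta\equiv\mp1$, which leaves $u(5n)$, $u(7n)$, $u(13n)$, $v(5n+4)$, and $v(13n+10)$. For $\delta=-1$ we have $2\beta\equiv\pm1$, and $Ny(N)\equiv2w(N)$ on the class of $\beta$. For $\ell=13$ this fails at $N=7$, which leaves $u(5n+3)$, $u(7n+5)$, and $v(5n+1)$. These eight congruences hold by \cite[Theorem 1.1]{JS1}.

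Now let $j\ge1$, so that $96c_\pm(N)=\pm2h(N)-3e(N)$ near $\beta$. We have $H|\Ul^2=\chi(\ell)H+K|\Ul$. By (\ref{EqUMaps}) and induction, for even $i\ge0$,
\[
H|\Ul^i=\chi(\ell)^{i/2}(H-Z_i),\qquad Z_i\in\M_{\ell-1/2}.
\]
Here $Z_0=0$, and $Z_i=-q^{-1/8}+\cdots$ for $i\ge2$ because the left side then has no pole.

Suppose $j\ge2$ is even. As $E|\Ul^2=0$, the coefficients of $H-Z_j$ vanish near $\beta'$. If $\beta$ is split, this contradicts Lemma \ref{LemmaSplit}. Otherwise Lemma \ref{LemmaClass} gives $(1-\ve)\vt^2(H-Z_j)=0$, that is, $\vt^2Z_j=\ve\vt^2Z_j-\vt^2J$. The right side lies in $\M_{2\ell+5/2}$ by (F2) and (F4). The left side has filtration $3\ell+\frac32$ by Lemma \ref{LemmaModL}(i) and (F2), a contradiction.

Suppose $j$ is odd. Up to sign, $\vt(H|\Ul^j)$ equals $\vt(K-Z_{j-1}|\Ul)$. This lies in $\M_{\ell/2+2}$ by (F4). It is nonzero by Lemma \ref{LemmaModL}(iii), since $K$ has a pole and $Z_{j-1}|\Ul$ does not. By Lemma \ref{LemmaClass}, the coefficients of
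\[
\pm\frac2{\beta'}\vt(H|\Ul^j)-3E|\Ul^j\in\M_{\ell/2+2}
\]
vanish on the class of $\beta'$, and they also vanish at multiples of $\ell$. By Lemma \ref{LemmaModL}(iv) this form is zero. Since $E|\Ul^2=0$, we must have $j=1$ and
\begin{equation}\label{EqProportional}
3\beta'E|\Ul=\pm2\vt K.
\end{equation}

For $\ell=5,7,11,13,17,19$, both $E|\Ul$ and $\vt K$ lie in a one-dimensional space of cusp forms, spanned respectively by $\eta^9$, $\eta^3E_4$, $\eta^{15}$, $\eta^9E_4$, $\eta^{21}$, $\eta^{15}E_4$. The leading coefficients come from $N=15,7,55,39,119,95$, and (\ref{EqValues}) shows that $8w(N)\equiv(N/\ell)y(N)$ in each case. Thus $2E|\Ul=\vt K$, and $96c_\pm(\ell N')=(\pm2-\frac32N')h(\ell N')$. It follows that (\ref{EqNear}) holds exactly when $3\beta'\equiv\pm4\pmod\ell$. These are the progressions modulo $\ell^2$ in the table. The proof is completed by the following statement, which excludes (\ref{EqProportional}):
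\begin{equation}\label{EqLarge}
\text{for }\ell\ge23,\text{ the form }E|\Ul\text{ is not a multiple of }\vt K\text{ modulo }\ell.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of (\ref{EqLarge})]
Suppose $E|\Ul\equiv c\,\vt K$ with $c\in\Z$. For primes $p\nmid2\ell$, let a variable $X_p$ act
\begin{itemize}
\item as $T_p$ in weights $\ell+3$ and $\ell/2+2$,
\item as $pT_p$ in weights $\ell+1$, $2\ell$, and $\ell+1/2$,
\item as $p^2T_p$ in weights $1/2$ and $\ell/2$.
\end{itemize}
The formulas for $T_p$ show that, modulo $\ell$, these actions commute with the maps $D$, $\vt$, and $\Ul$ between these weights. They also show that $X_p$ is self-adjoint modulo $\ell$ for the constant term pairing $\CT(\psi\xi)$ between weights $1/2$ and $\ell+1/2$. We view the operator $\fu$ of Lemma \ref{LemmaPeriods} as a polynomial in the $X_p$, and put $\ft=\fu-c$.

\emph{Step 1: $\ft\vt K\equiv0$.}
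By \cite[Theorem 2]{Yang}, the cusp forms of weight $\ell/2+2$ with the multiplier of $\eta^{-3\ell}$ are isomorphic, as a Hecke module, to the new subspace of $\cS\otimes\mathbb C$. So $\fu$ acts on them as $T_\ell/\ell$. In weights at least $5/2$ every principal part occurs. We may therefore choose $\ell$-integral forms $\widetilde K\in M^!_{\ell/2}$ and $Q\in M^!_{\ell/2+2}$, both with principal part $\chi(\ell)q^{-\ell/8}$, and with $\widetilde K\equiv K$. Then $\vt\widetilde K-\frac\ell3E_2\widetilde K+\frac{4\ell}3Q$ is a cusp form lifting $\vt K$. Applying $T_\ell/\ell$ to it gives
\[
\fu\vt K\equiv\tfrac13\chi(\ell)(4Q-E_2K)|\Ul^2.
\]
By Lemma \ref{LemmaModL}(ii), $4Q-E_2K$ differs from $-\chi(\ell)E_2\cdot(J|\Vl)$ by an element of $\M_{\ell/2+2}$. We have $E_2|\Ul\equiv E_2$ and $3\vt J-E_2J\in M^!_{5/2}$. So by (\ref{EqUMaps}), $(4Q-E_2K)|\Ul+3\chi(\ell)\vt J$ lies in $\M_{5/2}$. Its principal part is $3\chi(\ell)q^{-1/8}$, so it equals $3\chi(\ell)E$. Applying $\Ul$ again gives $\fu\vt K\equiv E|\Ul$, as required.

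\emph{Step 2: a vanishing coefficient in weight $\ell+1/2$.}
Let $\mu$ be the value of $\ft$ at $X_p=p+p^2$. By (\ref{EqHecke}), $\ft H=\mu H+\psi$ with $\psi\in M^!_{1/2}$, and the negative exponents of $\psi$ have the form $-r^2/8$ with $\ell\nmid r$. By Step 1, $\vt(\mu K+\psi|\Ul)\equiv0$. Lemma \ref{LemmaModL}(iii) gives $\mu\equiv0$ and $\psi|\Ul\equiv0$.

The form $\psi'=\ell T_\ell\psi\equiv\ve\psi+\chi(\ell)\psi|\Vl^2$ thus satisfies $\ve\psi'\equiv\psi$. If $\fil\psi'=\frac12$, then (F2) would give $\fil\psi>\frac12$. Hence $\psi'\in\M_{3/2-\ell}$. Let $\xi$ be $\eta^3$ times an $\ell$-integral holomorphic form of level one and weight $\ell-1$. Then $\psi'\xi$ has weight $2$ modulo $\ell$, so
\[
0\equiv\CT(\psi'\xi)\equiv\CT\big(\psi\cdot(1+T_\ell)\xi\big)\equiv\CT\big(H\cdot\ft(1+T_\ell)\xi\big).
\]
That is, the coefficient of $q^{1/8}$ in $\ft(1+T_\ell)\xi$ is divisible by $\ell$.

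\emph{Step 3: transfer to weight $2\ell$.}
We use a variant of Selberg's identity for the Shimura lift (see \cite{Cipra}). Let $\Phi=g^\flat Dg-gDg^\flat$, a cusp form of weight $2\ell$ on $\Gamma_0(2)$. For odd $m$, the coefficient of $q^{m^2/8}$ in $\eta^3g$ is $\chi(m)\sum(a-2b)a_{ab}(g)$, summed over $a+2b=m$ with $a>0$ and $b\ge0$. For odd $n$, define $T_n$ in weight $\ell+\frac12$ by the Hecke recursions of weight $2\ell$. The coefficient of $q^{1/8}$ in $T_n(\eta^3g)$ is then
\[
\sum_{d\mid n}d^{\ell-1}\sum_{a+2b=n/d}(a-2b)a_{ab}(g)=\sum_{a+2b=n}(a-2b)a_a(g)a_b(g)=a_n(\Phi).
\]
Since $\ell\eta^3g\equiv-\frac12\eta^3$, the form $\xi=(T_n-\sigma(n))(\eta^3g)$ is $\ell$-integral when $(n,2\ell)=1$. Step 2 now gives
\begin{equation}\label{EqPhi}
a_n\big((1+T_\ell)\ft\Phi\big)\equiv\sigma(n)\,a_1\big((1+T_\ell)\ft\Phi\big)\qquad\text{for }(n,2\ell)=1.
\end{equation}

\emph{Step 4: transfer to weight $\ell+3$.}
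The series $\Omega=G_2g^\flat-2G_2^\flat g+\frac1{2(\ell-1)}D(g^\flat-g)$ is a form of weight $\ell+1$ on $\Gamma_0(2)$. Modulo $\ell$, each of $\ell\Phi$, $\ell\Omega$, and $\ell\cF_2$ is an eigenvector of $X_p$ with eigenvalue $p+p^2$. As $\mu\equiv0$, the forms $\ft\Phi$, $\ft\Omega$, and $\ft\cF_2$ are $\ell$-integral.

In this paragraph we keep only the terms $q^n$ with $(n,2\ell)=1$. Put
\begin{gather*}
g_0=g-\gamma,\qquad\Phi_0=g_0^\flat Dg_0-g_0Dg_0^\flat,\qquad\Omega_0=G_2g_0^\flat-2G_2^\flat g_0,\\
\cG_{i,j}=\sum_{d,d'}d^id'^jq^{dd'},\qquad S=\sum_{d,d'}d\lambda(d)q^{dd'}.
\end{gather*}
From the definitions and $D^2g_0\equiv DG_2$ we find the following, where the two sides differ by $\ell$ times an $\ell$-integral series:
\begin{align*}
\Phi&\equiv\gamma\cG_{\ell,\ell-1}+(\Phi_0+\tfrac12S),\\
\Omega&\equiv(\gamma+\tfrac12)\cG_{\ell,0}+(\Omega_0+\tfrac12S),\\
\cF_2&\equiv(1-\ell)\gamma\cG_{\ell+1,1}-\tfrac1{2\ell\varrho}\cG_{2,\ell}+2D(\Omega_0+\tfrac12S)-D(\Phi_0+\tfrac12S).
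\end{align*}
Each $\cG_{i,j}$ here is an exact eigenvector of $\ft$ in weight $i+j+1$, with eigenvalue divisible by $\ell$. So $\ft\cF_2-D(2\ft\Omega-\ft\Phi)$ is congruent to a multiple of $\cE$. By (\ref{EqPhi}) we may replace $\ft\Phi$ here by $-(\ft\Phi)|\Ul$, which has weight $\ell+1$ by (F3). Therefore $\ft\cF_2\equiv Df$ on these terms, for some form $f$ of weight $\ell+1$ on $\Gamma_0(2)$.

Both $\ft\cF_2\in\cS$ and $Df$ are annihilated by $\Ul$ modulo $\ell$, so they agree at all odd $n$. The odd parts of $\ft\cF_2$ and $f$ are forms on $\Gamma_0(4)$. By (F2) the odd part of $f$ must have weight $2$, so it is a multiple of $\sum_{n\text{ odd}}\sigma(n)q^n$. Hence $\ft\cF_2$ agrees modulo $\ell$ with a multiple of $\cE$ at odd $n$.

By Lemma \ref{LemmaPeriods}, $\cF_0/\ell-c\cF_2$ is $\ell$-integral and has the same property. By (\ref{EqFEis}) this forces $c\equiv\frac12$, and then $(c-\frac12)\cF_2\in\cL$. So there is a constant $C$ with
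\begin{equation}\label{EqKey}
a_n\left(\cF_0/\ell-\cF_2/2\right)\equiv Cn\sigma(n)\pmod\ell\qquad\text{for odd }n.
\end{equation}

\emph{Step 5: Fermat quotients.}
Put $\sigma'(n)=\sum_{d\mid n}d\lambda(d)$ and $\sigma^*(n)=\sum_{d\mid n}\frac nd\lambda(d)$. We expand (\ref{EqF}) using $\sigma_\ell=\sigma+\ell\sigma'$ and $n\sigma_{\ell-2}(n)=\sigma(n)+\ell\sigma^*(n)$. We also use the classical identity $24\sum\sigma(a)\sigma(b)=2\sigma_3(n)+(1-3n)\sigma(n)$ for odd $n$. Here and below the sum is over $a+2b=n$ with $a,b\ge1$. For odd $n<\ell$, (\ref{EqKey}) becomes $\Delta(n)\equiv(A+Bn)\sigma(n)$, where $A$ and $B$ do not depend on $n$ and
\begin{align*}
\Delta(n)&=\sum\left(2\sigma(a)\sigma'(b)-2\sigma'(a)\sigma(b)+\left(\frac{2b}a-\frac a{2b}\right)\sigma(a)\sigma(b)\right)\\
&\quad+\frac29\lambda(2)\sigma_3(n)+\left(\frac1{12}-\frac n2\right)\sigma'(n)+\frac n4\sigma^*(n).
\end{align*}
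Eliminating $A$ and $B$ by means of $n=1$ and $n=3$ gives
\[
6\Delta(n)-6\sigma(n)\Delta(1)-\tfrac34(n-1)\sigma(n)\big(\Delta(3)-4\Delta(1)\big)\equiv0\pmod\ell.
\]
Since $\lambda(dd')\equiv\lambda(d)+\lambda(d')$, the left side is an affine function of $x_2=8\lambda(2)$ and the numbers $x_p=p\lambda(p)$ for odd primes $p$. Its coefficients are as follows.
{\footnotesize
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|rrrrrrrrr|c}
n&x_2&x_3&x_5&x_7&x_{11}&x_{13}&x_{17}&x_{19}&x_{23}&\text{constant}\\\hline
5&11&9&-13&&&&&&&41/2\\
7&44&18&-12&-19&&&&&&262/5\\
9&105&-72&-36&-12&&&&&&21681/140\\
11&244&9&-36&-36&-31&&&&&16361/105\\
13&421&-45&-36&-48&-12&-37&&&&37473/77\\
15&620&-108&-160&-72&-36&-12&&&&476516/1001\\
17&1032&-144&-96&-24&-48&-36&-49&&&87660383/120120\\
19&1512&-45&-84&-72&-84&-48&-12&-55&&506153489/510510\\
21&2024&-216&-192&-232&-72&-84&-36&-12&&1498362199/923780\\
23&2804&126&-180&-72&-132&-72&-48&-36&-67&5257954153/4849845\\
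25&3613&27&-767&-156&-48&-144&-84&-48&-12&481268027533/178474296
\end{array}
\]}

Row $5$ says that $176\lambda(2)+54\lambda(3)-130\lambda(5)+41\equiv0$. For $\ell=23$, $31$, and $37$, the triple $(\lambda(2),\lambda(3),\lambda(5))$ is congruent to $(17,17,14)$, $(6,17,9)$, and $(1,18,27)$. The left side is then $15$, $8$, and $10$, so these primes are excluded.

For $\ell\ge29$ all the rows apply. Rows $5$, $7$, and $9$ show that, for some $T\in\mathbb F_\ell$,
\[
2520\,(x_2,x_3,x_5,x_7)=(2828T-3638,\ 1459T+5,\ 3403T+899,\ 5782T-2038).
\]
We use rows $11$, $13$, $17$, $19$, and $23$ to eliminate the other unknowns from rows $15$, $21$, and $25$, cross-multiplying so that we never divide by a prime exceeding $23$. For the last of these we start from $67(\text{row }25)-12(\text{row }23)-232(\text{row }21)$. With $T'=143T$ the results are
\begin{align*}
1346443\,T'&\equiv6910313645,\\
16544965825076\,T'&\equiv14615600019136963,\\
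261636058020040\,T'&\equiv215816390841482977.
\end{align*}
Comparing the first congruence with each of the others, we find that $\ell$ divides
\[
\gcd(94651830760514536089411,\ 1517402753026115231444989)=1147=31\cdot37.
\]
Both of these primes have been excluded, which proves (\ref{EqLarge}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremCongruences}]
The case of prime $M$ is contained in Theorem \ref{TheoremMain}. Since $(q;q)_\infty^3\equiv(q^3;q^3)_\infty\pmod3$, the definition of $W$ gives $3\mid w(8n-1)$ when $3\mid n$. Lemma \ref{LemmaFormula} then gives $u(9n)\equiv0\pmod9$. For $n\equiv1\pmod3$, Lemma \ref{LemmaFormula} and (\ref{EqThree4}) give
\[
7v(n)\equiv4(n-1)\,y(8n-1)\pmod{243}.
\]
Hence $v(3^kn+1)\equiv0\pmod{3^k}$ for $k\le5$.

Conversely, let $k\ge2$ and suppose $c_\pm(N)\equiv0\pmod{\ell^k}$ for all indices $N\equiv\beta\pmod{8\ell^k}$. Then $\ell$ and all these indices are as in Theorem \ref{TheoremMain}. Put $A=(\beta\pm1)/2$.

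Suppose $\ell\nmid\beta$ and $\beta$ is split, so that $\ell\in\{3,5,7,13\}$. If $\ell^k\nmid A$, then $y\equiv3w/A\pmod\ell$ near $\beta$, contrary to Lemma \ref{LemmaSplit}. So $\ell^k\mid A$, and Lemma \ref{LemmaClass} gives $\ell^k\mid3w(N)$ on the class of $\beta$. We use $w(23)=39$ for $\ell=3,13$ and $w(31)=140$ for $\ell=5,7$. Only $u(9n)$ remains.

Suppose $\ell\nmid\beta$ and $\beta$ is not split, so that $\ell\in\{3,5,7\}$. By Lemma \ref{LemmaClass}, for any $N_1$ and $N_2$ in the class of $\beta$,
\[
3\big(N_1y(N_1)w(N_2)-N_2y(N_2)w(N_1)\big)\equiv0\pmod{\ell^k}.
\]
For $\ell=3,5,7$ we take $(N_1,N_2)=(7,31),(7,23),(15,23)$, and the left side is $243$, $60$, $189$. So $\ell=3$, $k\le5$, and the function is $v$. Lemma \ref{LemmaClass} with $N=7$ gives $7(\beta-1)\equiv6\beta$, that is, $\beta\equiv7\pmod{3^k}$. This is the progression $3^kn+1$.

Finally suppose $\ell^j\,\|\,\beta$ with $j\ge1$. By Theorem \ref{TheoremMain} every index in the progression has odd valuation, so $j$ is odd and $j<k$. We apply Lemma \ref{LemmaClass} at $\beta$ and at $\beta+8\ell^k$, which lie in the same class, and subtract. This gives $\ell^j\mid y(N)$ on the class of $\beta$. If $\ell\ge5$, then $j=1$ and $\ve\vt K\equiv\pm\vt K$, contrary to parts (iii) and (iv) of Lemma \ref{LemmaModL}. If $\ell=3$, the class contains $N=13\cdot3^j$, and $y(N)\equiv\pm66\pmod9$ by (\ref{EqThree2}). So $j=1$. Lemma \ref{LemmaClass} with $N=39$ now says that a unit times $66$ is congruent to $1215$ modulo $9$, which is false.
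\end{proof}

\section{Remarks}

The congruences modulo $\ell$ on progressions modulo $\ell^2$ have a uniform description. For $5\le\ell\le19$, we have $\ell\mid u(n)$ when $24n\equiv3+4\ell\pmod{\ell^2}$, and $\ell\mid v(n)$ when $24n\equiv3-4\ell\pmod{\ell^2}$. Accordingly, for $\ell=17$ and $19$ the Fermat quotients do satisfy all the rows of the table in Step 5 with $n<\ell$, which gives a check on that table.

Two questions are not settled here. We have not classified the congruences $u(Mn+t)\equiv0\pmod M$, or those for $v(n)$, when $M$ has more than one prime factor. Such congruences arise by combining those of Theorem \ref{TheoremCongruences}, and we do not know whether there are others. We have also not determined the exact power of $\ell$ that divides $u(n)$ or $v(n)$ on each subprogression of the progressions in Theorem \ref{TheoremMain}.

\end{document}
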